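# Squared marginals of $\ell_p^n$-balls are linear in the squared coefficients: a short proof of Fafe's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be uniform on the unit ball of $\ell_p^n$, $1\le p\le2$. Fafe proved that $\langle a,X\rangle^2$ increases in convex order when $(a_1^2,\dots,a_n^2)$ increases in the majorization order. We show that there is one exchangeable random vector $W$ such that, for every $a$, the variable $\langle a,X\rangle^2$ has the law of $\sum_i a_i^2W_i$. Fafe's theorem then follows from Jensen's inequality. The identity is proved by comparing moments, and the only estimate needed is that $\sinh(cy)/\sinh y$ is nonincreasing in $y>0$ for $0<c\le1$. The method also extends the theorem to all $\ell_p$-radial laws with finite second moment.

## 1. Introduction

Let $B_p^n=\{x\in\mathbb R^n:\sum_i|x_i|^p\le1\}$. For $a\in\mathbb R^n$ write $a^2=(a_1^2,\dots,a_n^2)$, and write $u\succ v$ if $u$ majorizes $v$. For integrable random variables, $U\preceq_{\rm cx}V$ means that $\mathbb E\Phi(U)\le\mathbb E\Phi(V)$ for every convex $\Phi$ for which the expectations exist.

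**Theorem 1** (Fafe [5]). *Let $n\ge1$ and $1\le p\le2$, and let $X$ be uniform on $B_p^n$. If $a,b\in\mathbb R^n$ and $a^2\succ b^2$, then*
$$\langle b,X\rangle^2\preceq_{\rm cx}\langle a,X\rangle^2 .$$

### Previous results

Marshall and Proschan [9] showed that a linear form in exchangeable random variables increases in convex order when its coefficients increase in the majorization order.

Eskenazis, Nayar and Tkocz [4] proved the comparison in Theorem 1 for power functions, in the larger range $0<p\le2$. They use the fact that the density proportional to $e^{-|y|^p}$ is a Gaussian mixture (for the moment comparison for such mixtures, see also [2]). They pass from the product measure to the ball by the representation of Barthe, Guédon, Mendelson and Naor [3]. This last step requires a homogeneous test function.

To my knowledge, the only previous proof of Theorem 1 is the one in [5]. It treats the plane first, and then adds one coordinate at a time by a "Beta–Rademacher preservation theorem". That theorem rests on a distributional second-derivative formula, a case analysis of root configurations, and several polynomial and integral estimates. The case $p=1$ is obtained by a limit.

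### What is new

We deduce Theorem 1 from the following identity, which turns it into an instance of the Marshall–Proschan inequality.

**Theorem 2.** *Let $n\ge1$ and $1\le p\le2$, and let $X$ be uniform on $B_p^n$. There is a bounded exchangeable random vector $W$ in $[0,\infty)^n$ such that, for each $a\in\mathbb R^n$,*
$$\langle a,X\rangle^2\ \overset{d}{=}\ \sum_{i=1}^n a_i^2W_i .$$

Section 2 contains the complete proofs of Theorems 2 and 1. They use no result from [5], and need no planar case, induction on the dimension or limiting argument.

Section 3 is not needed for Theorem 1. It gives two further results:

- For convex $\Phi$, the expectation $\mathbb E\Phi(\langle a,X\rangle^2)$ is a convex function of $a^2$. Theorem 1 asserts only that it is Schur-convex.
- Theorem 1 holds for the cone measure and for every density $\rho(\|x\|_p)$ with finite second moment. Fafe proves this for nonincreasing $\rho$ and asks which other radial profiles are admissible [5, Section 8]. The answer is that all of them are.

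## 2. The proof

Throughout, put
$$\alpha=\frac1p,\qquad c=2\alpha-1\in[0,1],\qquad (x)_s=\frac{\Gamma(x+s)}{\Gamma(x)} .$$

We use two classical formulas. The first is Dirichlet's integral [1, §1.8]: if $D\sim\operatorname{Dirichlet}(x_1,\dots,x_N)$ and $s_1,\dots,s_N\ge0$, then
$$\mathbb E\prod_j D_j^{s_j}=\frac{\prod_j(x_j)_{s_j}}{(x_1+\dots+x_N)_{s_1+\dots+s_N}} .\tag{1}$$

The second is $(\log\Gamma)''(x)=\int_0^\infty te^{-xt}(1-e^{-t})^{-1}\,dt$ [1, §1.6]. After rescaling $t$, it gives, for $x,r>0$ and $s\ge0$,
$$\frac{d^2}{ds^2}\log (x)_{rs}=\int_0^\infty te^{-st}\,\varphi_x(t/r)\,dt,\qquad\text{where }\ \varphi_x(t)=\frac{e^{-xt}}{1-e^{-t}} .\tag{2}$$

**Lemma 3.** *There is a bounded random variable $Z>0$ such that, for all $s\ge0$,*
$$\mathbb EZ^s=m(s):=\frac{(\alpha)_{2\alpha s}}{(\frac12)_s\,(\alpha)_{cs}} .$$

The proof follows the standard approach to ratios of gamma functions, as in Karp and Prilepkina [7].

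*Proof.* If $c=0$, take $Z=1$. Let $0<c\le1$. By (2),
$$(\log m)''(s)=\int_0^\infty te^{-st}h(t)\,dt,\qquad h(t)=\varphi_\alpha\Big(\frac t{1+c}\Big)-\varphi_{1/2}(t)-\varphi_\alpha\Big(\frac tc\Big).$$

Put $g(y)=\sinh(cy)/\sinh y$. Since $\frac{\alpha}{1+c}=\frac12$ and $\frac\alpha c=\frac12+\frac1{2c}$, we have
$$2e^{y}h(2y)=\coth\frac y{1+c}-\coth y-\frac1{\sinh(y/c)}=\frac{g\big(\frac y{1+c}\big)-g\big(\frac yc\big)}{\sinh y}.\tag{3}$$
The second equality uses $\coth u-\coth v=\sinh(v-u)/(\sinh u\sinh v)$.

The function $y\coth y$ is increasing on $(0,\infty)$, so
$$\frac{yg'(y)}{g(y)}=cy\coth(cy)-y\coth y\le0 .$$
Thus $g$ is nonincreasing, and (3) gives $h\ge0$. Since $g(y)=c+O(y^2)$ near $0$, (3) also gives $h(t)=O(t)$ near $0$. At infinity $h$ decays exponentially. Hence $\nu(dt)=h(t)\,dt/t$ is a finite nonnegative measure on $(0,\infty)$.

Let $J\ge0$ be the sum of the finitely many points of a Poisson process with intensity $\nu$. Then
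$$\log\mathbb Ee^{-sJ}=\int_0^\infty(e^{-st}-1)\,\nu(dt).$$
This function and $\log m(s)$ have the same second derivative, and both vanish at $s=0$. Therefore $m(s)=e^{\kappa s}\,\mathbb Ee^{-sJ}$ for some constant $\kappa$. Take $Z=e^{\kappa-J}$. $\square$

*Proof of Theorem 2.* Let
$$(D_0,D_1,\dots,D_n,D_{n+1})\sim\operatorname{Dirichlet}\big(\tfrac12,\alpha,\dots,\alpha,\tfrac12\big).$$
Let $Z_1,\dots,Z_n$ be independent copies of $Z$, independent of $D$, and define
$$W_i=D_0\,D_i^{\,c}\,Z_i,\qquad i=1,\dots,n.\tag{4}$$
The vector $W$ is bounded, nonnegative and exchangeable.

The substitution $t_i=|x_i|^p$ in each orthant shows that
$$\big(|X_1|^p,\dots,|X_n|^p,\,1-\|X\|_p^p\big)\sim\operatorname{Dirichlet}(\alpha,\dots,\alpha,1).$$
Let $k_1,\dots,k_n$ be nonnegative integers with sum $k$. By (1),
$$\mathbb E\prod_iX_i^{2k_i}=\frac{\prod_i(\alpha)_{2\alpha k_i}}{(1+n\alpha)_{2\alpha k}} .$$
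By (1), Lemma 3 and $k+ck=2\alpha k$,
$$\mathbb E\prod_iW_i^{k_i}
=\frac{(\frac12)_k\prod_i(\alpha)_{ck_i}}{(1+n\alpha)_{2\alpha k}}\ \prod_i\frac{(\alpha)_{2\alpha k_i}}{(\frac12)_{k_i}(\alpha)_{ck_i}}
=\frac{(\frac12)_k}{\prod_i(\frac12)_{k_i}}\ \mathbb E\prod_iX_i^{2k_i}.\tag{5}$$

Now expand $\langle a,X\rangle^{2k}$. Monomials containing an odd power have mean zero, by symmetry. Using $(2j)!=4^j\,j!\,(\frac12)_j$ and (5), we get
$$\begin{aligned}
\mathbb E\langle a,X\rangle^{2k}
&=\sum_{k_1+\dots+k_n=k}\frac{(2k)!}{\prod_i(2k_i)!}\ \mathbb E\prod_i(a_iX_i)^{2k_i}\\
&=\sum_{k_1+\dots+k_n=k}\frac{k!}{\prod_ik_i!}\ \mathbb E\prod_i(a_i^2W_i)^{k_i}
=\mathbb E\Big(\sum_ia_i^2W_i\Big)^k .
\end{aligned}\tag{6}$$
Bounded random variables with the same moments have the same law. $\square$

*Proof of Theorem 1.* This is the Marshall–Proschan argument. Since $a^2\succ b^2$, the vector $b^2$ is a convex combination $\sum_j\lambda_ju^{(j)}$ of rearrangements $u^{(j)}$ of $a^2$ [8, Ch. 2]. Let $\Phi$ be convex. Theorem 2, Jensen's inequality and the exchangeability of $W$ give
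$$\begin{aligned}
\mathbb E\Phi(\langle b,X\rangle^2)=\mathbb E\Phi(\langle b^2,W\rangle)
&\le\sum_j\lambda_j\,\mathbb E\Phi(\langle u^{(j)},W\rangle)\\
&=\mathbb E\Phi(\langle a^2,W\rangle)=\mathbb E\Phi(\langle a,X\rangle^2).\qquad\square
\end{aligned}$$

**Remark (the origin of (4)).** Let $\gamma_x$ denote a gamma variable of shape $x$. Lemma 3 says that
$$\gamma_\alpha^{2\alpha}\overset d=\gamma_{1/2}\,\gamma_\alpha^{\,c}\,Z,$$
with independent factors on the right. The left side is the square of a variable with density proportional to $e^{-|y|^p}$, and $2\gamma_{1/2}$ is the square of a standard Gaussian. So the lemma refines the Gaussian mixture representation used in [4]. It splits the random variance into a power of a gamma variable and a bounded factor, in the spirit of Kanter's factorization of positive stable laws [6].

If $Y$ has independent coordinates with this density, it follows that
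$$\langle a,Y\rangle^2\overset d=\sum_ia_i^2\,\gamma_{1/2}\,\gamma_{\alpha,i}^{\,c}\,Z_i .$$
By [3] and beta–gamma independence, both sides contain the independent factor $\gamma_{1+n\alpha}^{2\alpha}$. Cancelling this factor leads to (4).

## 3. Further consequences

### Convexity and strictness

**Corollary 4.** *Let $X$ be as in Theorem 1 and let $\Phi:[0,\infty)\to\mathbb R$ be convex. Then*
$$F(u)=\mathbb E\,\Phi\Big(\Big(\sum_i\sqrt{u_i}\,X_i\Big)^2\Big)$$
*is convex on $[0,\infty)^n$. If $p<2$ and $\Phi$ is strictly convex, then $F$ is strictly convex.*

*Proof.* By Theorem 2, $F(u)=\mathbb E\Phi(\langle u,W\rangle)$, which is convex in $u$.

If $p<2$, then $c>0$. Conditionally on $Z_1,\dots,Z_n$, the vector $(D_i^cZ_i)_{i=1}^n$ then has a density on $\mathbb R^n$. Also $D_0>0$ almost surely. So for $u\ne v$ we have $\langle u,W\rangle\ne\langle v,W\rangle$ almost surely, and strict convexity passes from $\Phi$ to $F$. $\square$

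In particular, for $p<2$ and strictly convex $\Phi$, the inequality in Theorem 1 is strict unless $b^2$ is a rearrangement of $a^2$. This recovers the equality cases found in [5].

### All radial laws

Let $\xi=X/\|X\|_p$. Its law is the cone measure on $\partial B_p^n$. A random vector is *$\ell_p$-radial* if it has the law of $R\xi$, with $R\ge0$ independent of $\xi$. By polar integration, this includes every random vector with a density of the form $\rho(\|x\|_p)$.

**Theorem 5.** *Let $n\ge1$ and $1\le p\le2$. There is a bounded exchangeable random vector $V$ in $[0,\infty)^n$ such that $\langle a,\xi\rangle^2\overset d=\sum_ia_i^2V_i$ for each $a\in\mathbb R^n$. Consequently, if $Y$ is $\ell_p$-radial with finite second moment and $a^2\succ b^2$, then*
$$\langle b,Y\rangle^2\preceq_{\rm cx}\langle a,Y\rangle^2 .$$

*Proof.* The second assertion follows from the first as in the proof of Theorem 1, with $R^2V$ in place of $W$, where $R$ is independent of $V$.

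For $n=1$, take $V=1$. Let $n\ge2$ and put $\beta=n\alpha\ge1+c$. We show below that there is a bounded random variable $Q>0$ with
$$\mathbb EQ^s=\frac{(\frac12)_s\,(\beta)_{cs}}{(\beta)_{(1+c)s}},\qquad s\ge0.\tag{7}$$

The vector $T=(|\xi_1|^p,\dots,|\xi_n|^p)$ has law $\operatorname{Dirichlet}(\alpha,\dots,\alpha)$. Set $V_i=Q\,T_i^{\,c}Z_i$, with $Q,T,Z_1,\dots,Z_n$ independent. For nonnegative integers $k_i$ with sum $k$, formula (1) gives
$$\mathbb E\prod_iV_i^{k_i}
=\frac{(\frac12)_k(\beta)_{ck}}{(\beta)_{2\alpha k}}\cdot\frac{\prod_i(\alpha)_{ck_i}}{(\beta)_{ck}}\cdot\prod_im(k_i)
=\frac{(\frac12)_k}{\prod_i(\frac12)_{k_i}}\ \mathbb E\prod_i\xi_i^{2k_i}.$$
This is (5) for the pair $(V,\xi)$, so the computation (6) proves the identity in law.

It remains to construct $Q$. If $c=0$, take $Q\sim\operatorname{Beta}(\frac12,\beta-\frac12)$. Let $c>0$. By (2), the logarithm of the right side of (7) has second derivative $\int_0^\infty te^{-st}H(t)\,dt$, where
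$$H(t)=\varphi_{1/2}(t)-\big[\varphi_\beta(x)-\varphi_\beta(y)\big],\qquad x=\frac t{1+c}<y=\frac tc .$$
Note that $\frac1x-\frac1y=\frac1t$. The expansion $\varphi_\theta(w)=\frac1w+\frac12-\theta+O(w)$ therefore gives $H(t)=O(t)$ near $0$. At infinity $H$ decays exponentially. So the Poisson construction in Lemma 3 yields $Q$, provided that $H\ge0$.

For $\beta\ge1$, the function $w\varphi_\beta(w)=e^{-(\beta-1)w}\,w/(e^w-1)$ is decreasing in $w>0$. Hence
$$\partial_\beta\big[\varphi_\beta(x)-\varphi_\beta(y)\big]=y\varphi_\beta(y)-x\varphi_\beta(x)\le0,$$
and it suffices to prove $H\ge0$ when $\beta=1+c$.

Put $\omega(w)=\frac1{1-e^{-w}}-\frac1w$. Then $\omega(0+)=\frac12$ and $\omega'(w)=w^{-2}-\big(2\sinh\frac w2\big)^{-2}>0$. For $\beta=1+c$ we have $\beta x=t$ and $\beta y=t+y$, so
$$e^t\big[\varphi_\beta(x)-\varphi_\beta(y)\big]=1+\frac1t+\omega(x)-\omega(y)\le1+\frac1t .$$
On the other hand,
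$$e^t\varphi_{1/2}(t)=e^{t/2}\Big(\frac1t+\omega(t)\Big)\ge\Big(1+\frac t2\Big)\Big(\frac1t+\frac12\Big)\ge1+\frac1t .$$
Thus $H\ge0$. $\square$
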